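\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable phase retrieval with compactly supported windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
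Let $V_\varphi$ be the short-time Fourier transform with window $\varphi\in L_2(\R^d)$. We say that $V_\varphi$ does \emph{stable phase retrieval at $f$} if there is a constant $C$ such that for every $g\in L_2(\R^d)$,
\[
\inf_{|\lambda|=1}\|f-\lambda g\|_{L_2}\le C\big\||V_\varphi f|-|V_\varphi g|\big\|_{L_2}.
\]
This inequality was recently established for Gaussian and Hermite windows, raising the problem of which other windows admit it.

We prove that it holds for every non-zero compactly supported window, in every dimension, at each $f$ in an explicit dense set which does not depend on the window. No regularity of $\varphi$ is required, although the spectrograms in question never satisfy a Poincar\'e inequality. We also show that for a generic window supported in an interval, stability fails at the Gaussian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A signal is often accessible only through the intensities of the Fourier transforms of its localized pieces. Given a non-zero \emph{window} $\varphi\in L_2(\R^d)$, the \emph{short-time Fourier transform} (STFT) of $f$ is
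\[
V_\varphi f(x,\omega)=\int_{\R^d} f(t)\overline{\varphi(t-x)}e^{-2\pi i\omega\cdot t}\,dt,\qquad x,\omega\in\R^d.
\]
The phase retrieval problem is to recover $f$ from $|V_\varphi f|$, up to a unimodular scalar. Since data are never exact, one would like this recovery to be Lipschitz. We say that $V_\varphi$ does \emph{stable phase retrieval at $f$} if there is $C<\infty$ such that
\begin{equation}\label{spr}
\inf_{|\lambda|=1}\|f-\lambda g\|_{L_2(\R^d)}\le C\big\||V_\varphi f|-|V_\varphi g|\big\|_{L_2(\R^{2d})}\quad\text{for all }g\in L_2(\R^d).
\end{equation}
These are the natural norms, as $V_\varphi$ is a multiple of an isometry between them.

The constant in \eqref{spr} cannot be independent of $f$ \cite{AG,CCD}. In fact, for every window, the signals at which \eqref{spr} fails are dense \cite{AAFG,APTW}. The natural goal is therefore a complementary dense set on which it holds. The first such result is due to Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT}. They prove \eqref{spr} when $\varphi$ is the Gaussian or a Hermite function and $f$ has a finite Hermite expansion. They also single out, with reference to \cite{Ra}, the open problem of how far one can go towards general windows.

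In this article we solve that problem for compactly supported windows. \emph{There is an explicit dense set $\E\subseteq L_2(\R^d)$ such that \eqref{spr} holds for every $f\in\E$ and every non-zero compactly supported $\varphi\in L_2(\R^d)$.} To our knowledge, \eqref{spr} was not previously known for any non-zero signal and any compactly supported window. Our proof uses compactness, so it does not give a value for $C$.

\subsection{Motivation and applications}
In ptychography, $f$ is a specimen and $\varphi$ is a probe which is moved across it. The probe is commonly modelled as compactly supported. In audio processing, the rectangular, Hann and Hamming windows all have compact support, and none of them is smooth. In both settings \eqref{spr} controls errors in the window as well as noise in the data. Indeed, if $g$ is computed using an inexact window $\psi$, and $\||V_\psi g|-|V_\varphi f|\|_{L_2}\le\eta$, then the left side of \eqref{spr} is at most $C(\eta+\|\varphi-\psi\|_{L_2}\|g\|_{L_2})$.

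Most of the stability theory for the STFT rests on connectivity of the spectrogram $|V_\varphi f|^2$. For the Gaussian window, Alaifari, Daubechies, Grohs and Yin \cite{ADGY} and Grohs and Rathmair \cite{GR1,GR2} proved estimates governed by Poincar\'e or Cheeger constants, with the data measured in first order Sobolev norms. Rathmair \cite{Ra} obtained analogues for certain other windows, including the one-sided exponential. F\"uhr and Getter \cite{FG} relate stability in reproducing kernel spaces to a kernel Cheeger constant. Further results for the Gaussian window appear in \cite{APTW,BR}.

Compactly supported windows behave differently. Uniqueness is well studied for them (see \cite{Ba}), and worst case instability in discrete models is quantified in \cite{IMP}. However, the spectrogram of a non-zero signal never satisfies a Poincar\'e inequality (Proposition~\ref{p:poincare}). Thus stability must have another source, which we find in the oscillation of the phase of $V_\varphi f$.

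\subsection{An overview of the results}
Our starting point is an idea of Freeman, Oikhberg, Pineau and Taylor \cite[Section 3.2]{FOPT}; see \cite{AAFG} for its Hilbert space form. If one keeps the difference of two functions fixed and shrinks their sum, then the difference of their moduli decreases pointwise. Instability can therefore be witnessed on pairs whose difference is as large as their sum. In finite dimensions such pairs converge, and so uniqueness implies stability. A variant of this reduction is also used in \cite{BDPRT}.

We apply the reduction locally, near a point where the difference has its mass. The difficulty is that in infinite dimensions this mass may escape to infinity, in frequency or in time. Section~\ref{s:prelim} fixes notation and defines $\E$. In Section~\ref{ss:high} we exclude escape in frequency. Compact support prevents the Fourier transform of $\varphi$ from decaying exponentially. For $f\in\E$, this forces the phase of $V_\varphi f(x,\omega)$ to oscillate in $x$ like $e^{-2\pi ix\cdot\omega}$ when $|\omega|$ is large, and a perturbation living at those frequencies cannot follow it. In Section~\ref{ss:witness} we combine this with the reduction of \cite{FOPT} to pass to limits.

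Escape in time is handled by translation, in the spirit of concentration compactness \cite{Li}. The translates of $f\in\E$ converge to exponentials, and Section~\ref{ss:unique} proves the uniqueness statements needed at these limits. The main result, Theorem~\ref{t:main}, is proved in Section~\ref{s:main}.

In Section~\ref{s:ex} we show that $\E$ is dense. We also show that the dense set of \cite{BDPRT} could not have been used in its place, since a generic window supported in an interval fails to do stable phase retrieval at the Gaussian. Section~\ref{s:open} lists some open problems.

\section{Preliminaries}\label{s:prelim}

Scalars are complex, and $\|\cdot\|$ is the $L_2$ norm over the whole space. The ball in $\R^d$ with center $a$ and radius $\ell$ is $B(a,\ell)$. We write $B_\ell=B(0,\ell)$ and $\Sigma_\ell=B_\ell\times\R^d$. We put $\sgn z=z/|z|$ for $z\neq0$ and $\sgn0=1$. Supports are essential supports. A function $h$ has \emph{polynomial growth} if $\int|h(t)|^2(1+|t|)^{-N}dt<\infty$ for some $N$.

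\subsection{Signals with exponential tails}

\begin{definition}\label{d:E}
Let $\E$ be the set of non-zero $f\in L_2(\R^d)$ which extend to entire functions on $\C^d$ and have the following property. There are a continuous $m:\R^d\to(0,\infty)$ and a constant $C$ such that the functions $f_a=f(a+\cdot)/m(a)$, $a\in\R^d$, satisfy:
\begin{enumerate}
\item $|f_a(z)|\le Ce^{C|z|^2}$ for all $z\in\C^d$;
\item if $|a_n|\to\infty$ and $(f_{a_n})$ converges locally uniformly, then the limit is $ce^{\zeta\cdot z}$ for some $c\ne0$ and some $\zeta\in\C^d$ with $\re\zeta\ne0$.
\end{enumerate}
\end{definition}

The model example is the convolution of $e^{-|t|}$ with a Gaussian. Given $f\in\E$, let $\K$ be the closure of $\{f_a:a\in\R^d\}$ under locally uniform convergence. By Montel's theorem $\K$ is compact. Its members are non-zero entire functions which obey the bound in (1).

\subsection{The short-time Fourier transform}
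The class $\E$ is invariant under dilations. We may therefore assume in Sections~\ref{s:prelim}--\ref{s:main} that $\|\varphi\|=1$ and $S:=\supp\varphi\subseteq B_1$, and we write $V=V_\varphi$. For $h\in L_{2,\loc}$, set
\[
h^x(s)=h(x+s)\overline{\varphi(s)},\qquad\text{so that}\qquad Vh(x,\omega)=e^{-2\pi ix\cdot\omega}\,\widehat{h^x}(\omega).
\]
The map $x\mapsto h^x$ is continuous into $L_1(B_1)$, and $h^x\in L_2$ for almost every $x$. By Plancherel's theorem,
\begin{equation}\label{slab}
\|h\|_{L_2(B_{\ell-1})}\le\|Vh\|_{L_2(\Sigma_\ell)}\le\|h\|_{L_2(B_{\ell+1})}.
\end{equation}
Translating $h$ translates $Vh$ in the variable $x$, up to a unimodular factor which does not depend on $h$.

Suppose that $k,h\in L_{2,\loc}$ and $\re(Vk\,\overline{Vh})=0$. Taking the inverse Fourier transform in $\omega$, we get for every $y\in\R^d$ and almost every $x$ that
\begin{equation}\label{corr}
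\int\Big(k(x+s+y)\overline{h(x+s)}+h(x+s+y)\overline{k(x+s)}\Big)w_y(s)\,ds=0,
\end{equation}
where $w_y(s)=\overline{\varphi(s+y)}\varphi(s)$. The function $w_y$ is integrable and compactly supported. It is non-zero for small $y$, by continuity of translations in $L_2$.

\subsection{Entire functions}
We need Cartan's minimum modulus estimate \cite[Lecture 11, Theorem 4]{Le}.

\begin{theorem}\label{t:cartan}
Let $q$ be holomorphic on $|\tau|\le2eR$ with $q(0)=1$, and let $0<\eta<1$. Then
\[
\log|q(\tau)|\ge-\log(15e^3/\eta)\cdot\log\max_{|z|\le2eR}|q(z)|
\]
for all $|\tau|\le R$ outside a union of discs whose radii have sum at most $\eta R$.
\end{theorem}

We also use the classical principle that growth controls oscillation; compare the discussion of Gelfond's theorem in \cite{NPS}. Variations are computed ignoring the values at finitely many points.

\begin{lemma}\label{l:var}
Let $q$ be entire with $q(0)\ne0$, let $0<D<R$, and let $M=\max_{|\tau|\le R}|q(\tau)|$. Then the variation of $\sgn q$ on $[-D,D]$ is at most
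\[
\pi\,\frac{\log(2M/|q(0)|)}{\log(R/D)}.
\]
\end{lemma}

\begin{proof}
For $\alpha\in[0,\pi)$, let $N(\alpha)$ be the number of zeros of $\im(e^{-i\alpha}q)$ in $[-D,D]$. This function extends from $\R$ to an entire function bounded by $M$ on $|\tau|\le R$. Jensen's formula gives
\[
N(\alpha)\log(R/D)\le\log(M/|q(0)|)-\log|\sin(\alpha-\arg q(0))|.
\]
The variation of $\sgn q$ is at most $\int_0^\pi N(\alpha)\,d\alpha$. Between zeros of $q$ this is the Banach indicatrix formula. Each real zero of $q$ causes a jump of size at most $2$ and is counted for every $\alpha$. Since $\int_0^\pi\log|\sin\alpha|\,d\alpha=-\pi\log2$, the lemma follows.
\end{proof}

\section{General theory}\label{s:gen}

Throughout this section we fix $f\in\E$ and the associated compact set $\K$.

\subsection{Perturbations at high frequencies}\label{ss:high}
Our first result says that the high frequency part of a perturbation is always visible in the moduli. This holds uniformly over $\K$, and whatever the relative sizes of the signal and the perturbation.

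\begin{proposition}\label{p:high}
For $\ell\ge1$ and $\vp>0$ there exists $R$ such that for all $k\in\K$, $c\in\C$ and $h\in L_{2,\loc}$,
\[
\|Vh\|_{L_2(B_\ell\times\{|\omega|>R\})}\le4\big\||V(ck+h)|-|V(ck)|\big\|_{L_2(\Sigma_{\ell+1})}+\vp\|h\|_{L_2(B_{\ell+2})}.
\]
\end{proposition}

The proof relies on two lemmas. The first is a uniform version of the fact that the Fourier transform of a compactly supported function cannot be very small on a large set.

\begin{lemma}\label{l:lower}
Let $\mathcal P\subseteq L_2(B_1)$ be a compact set of functions, each having support equal to $S$. Let $\vp>0$. If $r=|\omega_0|$ is large enough, then for every $\Psi\in\mathcal P$,
\[
\big|\{\omega\in B(\omega_0,1):|\widehat\Psi(\omega)|<r^{-\vp r}\}\big|\le\vp.
\]
\end{lemma}

\begin{proof}
Choose $C_0\ge1$ with $\|\Psi\|_{L_1}\le C_0$ on $\mathcal P$, and fix $0<\delta<1$. We first claim that, for large $r$, each $\Psi\in\mathcal P$ admits a point
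\begin{equation}\label{omega1}
\omega_1\in B(\omega_0,\delta r)\quad\text{with}\quad|\widehat\Psi(\omega_1)|\ge e^{-\delta r}.
\end{equation}
Otherwise there are $\Psi_n\to\Psi$ in $\mathcal P$, unit vectors $\theta_n\to\theta$, and $r_n\to\infty$ such that $|\widehat{\Psi_n}|<e^{-\delta r_n}$ on $B(r_n\theta_n,\delta r_n)$. Put $b_n=\max_{s\in S}\theta_n\cdot s$ and $b=\max_{s\in S}\theta\cdot s$. For fixed $\xi\in\R^d$, consider
\[
p_n(\tau)=e^{2\pi i\tau b_n}\widehat{\Psi_n}(\xi+\tau\theta_n)=\int\Psi_n(s)e^{-2\pi i\xi\cdot s}e^{2\pi i\tau(b_n-\theta_n\cdot s)}\,ds.
\]
This function is bounded by $C_0$ on the upper half-plane. For large $n$, it is bounded by $e^{-\delta r_n}$ on the real interval $|\tau-r_n|\le\delta r_n/2$. For fixed $\sigma>0$ and large $n$, this interval has harmonic measure at least $\delta\sigma/(10r_n)$ as seen from $i\sigma$. Hence $|p_n(i\sigma)|\le C_0e^{-\delta^2\sigma/10}$. Letting $n\to\infty$, we find that $\Psi_\sigma(s)=\Psi(s)e^{-2\pi\sigma(b-\theta\cdot s)}$ satisfies
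\[
\|\widehat{\Psi_\sigma}\|_{L_\infty}\le C_0e^{-\delta^2\sigma/10}\qquad\text{for all }\sigma>0.
\]
As $\supp\Psi=S$, there is $\chi\in C_c^\infty$, supported where $b-\theta\cdot s<\delta^2/100$, with $\int\Psi\chi\ne0$. Set $\chi_\sigma(s)=\chi(s)e^{2\pi\sigma(b-\theta\cdot s)}$. Integration by parts gives $\|\widehat{\chi_\sigma}\|_{L_1}\le C(1+\sigma)^{d+1}e^{2\pi\sigma\delta^2/100}$. Therefore
\[
\Big|\int\Psi\chi\Big|=\Big|\int\Psi_\sigma\chi_\sigma\Big|\le\|\widehat{\Psi_\sigma}\|_{L_\infty}\|\widehat{\chi_\sigma}\|_{L_1}\longrightarrow0\quad\text{as }\sigma\to\infty.
\]
This contradiction proves \eqref{omega1}.

Now let $R=\delta r+1$ and $0<\vp'<1$. For a unit vector $\theta\in\R^d$, put $q(\tau)=\widehat\Psi(\omega_1+\tau\theta)/\widehat\Psi(\omega_1)$. For large $r$ and $|\tau|\le2eR$ we have
\[
\log|q(\tau)|\le\log C_0+4\pi eR+\delta r\le40\delta r.
\]
Apply Theorem~\ref{t:cartan} with $\eta=\vp'/R$. For large $r$ it yields $|\widehat\Psi(\omega_1+\tau\theta)|\ge r^{-51\delta r}$ for all $\tau\in[0,R]$ outside a set of length $2\vp'$.

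We integrate in polar coordinates about $\omega_1$. If $D=|\omega_1-\omega_0|$, then the directions which meet $B(\omega_0,1)$ have measure at most $C_d(1+D)^{1-d}$, while the Jacobian on that ball is at most $(1+D)^{d-1}$. Thus $|\widehat\Psi|\ge r^{-51\delta r}$ on $B(\omega_0,1)$ outside a set of measure $2C_d\vp'$. It remains to take $\delta$ and $\vp'$ small.
\end{proof}

For $k\in\K$, write
\[
G_k(x,\omega)=\widehat{k^x}(\omega)\qquad\text{and}\qquad v_k=\sgn G_k.
\]
The next lemma shows that $v_k$ varies slowly in $x$ in comparison with $e^{-2\pi ix\cdot\omega}$.

\begin{lemma}\label{l:slow}
Fix $\ell\ge1$ and $0\le\kappa\le1$. As $|\omega_0|\to\infty$,
\[
\sup_{k\in\K}\int_{B(\omega_0,1)}\int_{B_\ell}\Big|v_k\Big(x+\frac{\kappa\omega}{|\omega|^2},\omega\Big)-v_k(x,\omega)\Big|\,dx\,d\omega\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $\vp>0$ and $r=|\omega_0|$. The set $\{k^x:k\in\K,\ |x|\le\ell\}$ is compact in $L_2(B_1)$. Its members have support $S$, because a non-zero entire function vanishes only on a null subset of $\R^d$. By Lemma~\ref{l:lower} and Fubini's theorem, for large $r$ the set
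\[
X=\{(x,\omega)\in B_\ell\times B(\omega_0,1):|G_k(x,\omega)|<r^{-\vp r}\}
\]
has measure at most $\vp|B_\ell|$, for every $k\in\K$.

Fix $\omega\in B(\omega_0,1)$, and divide $B_\ell$ into chords parallel to $\theta=\omega/|\omega|$. Suppose that a chord contains a point $x_0$ with $(x_0,\omega)\notin X$. By Definition~\ref{d:E}(1), the function $q(\tau)=G_k(x_0+\tau\theta,\omega)$ is entire and bounded by $Ce^{Cr}$ on $|\tau|\le\sqrt r$. Here $C$ depends only on $f$ and $\ell$. Apply Lemma~\ref{l:var} with $D=2\ell+1$ and $R=\sqrt r$. For large $r$, the variation of $\sgn q$ on $[-D,D]$ is at most
\[
\pi\,\frac{\log(2C)+Cr+\vp r\log r}{\frac12\log r-\log D}\le7\vp r.
\]
The shift $\kappa\omega/|\omega|^2$ is parallel to the chord and has length at most $1/(r-1)$. Hence the integral over this chord is at most $8\vp$.

The remaining chords lie in $X$, and the integrand is at most $2$. The whole integral is thus bounded by $\vp$ times a constant depending only on $d$ and $\ell$.
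\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:high}]
We may assume that $h$ vanishes outside $B_{\ell+2}$ and that $\|h\|=1$. Set
\[
u=\sgn(c)\,e^{-2\pi ix\cdot\omega}v_k\qquad\text{and}\qquad \Delta=\big||V(ck+h)|-|V(ck)|\big|.
\]
Then $V(ck)=|V(ck)|u$, and so $|V(ck+h)|\ge|V(ck)|+\re(\bar u\,Vh)$. Consequently,
\begin{equation}\label{convex}
\big(\re(\bar u\,Vh)\big)_+\le\Delta.
\end{equation}
Choose $\psi\in C_c^\infty(\R^d)$ with $\|\varphi-\psi\|\le\vp/10$, and let $H=V_\psi h$. Then $\|Vh-H\|\le\vp/10$ and $\|\nabla_xH\|=\|\nabla\psi\|$.

For $j=0,1,2,3$ and $|\omega|>R\ge1$, put $y_j=j\omega/(4|\omega|^2)$ and
\[
E_j(x,\omega)=|v_k(x+y_j,\omega)-v_k(x,\omega)|=|u(x+y_j,\omega)-(-i)^ju(x,\omega)|.
\]
Every complex number satisfies $|z|\le\sum_{j=0}^3(\re(i^jz))_+$. We apply this to $z=\bar uH$. Suppressing the variable $\omega$, we obtain
\[
|H(x)|\le\sum_{j=0}^3\Big[\big(\re(\bar uH)(x+y_j)\big)_++|H(x+y_j)-H(x)|+E_j(x)|H(x)|\Big].
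\]
Now take $L_2$ norms over $\Omega=B_\ell\times\{|\omega|>R\}$, integrating first in $x$. By \eqref{convex}, the first term in the bracket has norm at most $\|\Delta\|_{L_2(\Sigma_{\ell+1})}+\vp/10$. The second has norm at most $\|\nabla\psi\|/R$.

For the third term, note that each derivative of $H$ is, up to a constant, the STFT of some $t^\alpha h$ with a window $\partial^\beta\psi$. Since $h$ is supported in $B_{\ell+2}$, the Sobolev embedding theorem gives
\[
\sum_{\omega_0\in d^{-1/2}\mathbb Z^d}\ \sup_{B_\ell\times B(\omega_0,1)}|H|^2\le C(\psi,\ell).
\]
The balls $B(\omega_0,1)$ cover $\R^d$, and $E_j^2\le2E_j$. Lemma~\ref{l:slow} therefore shows that $\|E_jH\|_{L_2(\Omega)}\to0$ as $R\to\infty$, uniformly in $k$ and $h$. Altogether,
\[
\|Vh\|_{L_2(\Omega)}\le4\|\Delta\|_{L_2(\Sigma_{\ell+1})}+\vp/2+o(1),
\]
and it suffices to take $R$ large.
\end{proof}

\subsection{Witnessing failure of stability on pairs of comparable size}\label{ss:witness}
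The following is the pointwise inequality behind the reduction in \cite[Section 3.2]{FOPT}. We include a short proof.

\begin{lemma}\label{l:shrink}
For $A,B\in\C$ and $0<\sigma\le1$,
\[
\big||\sigma A+B|-|\sigma A-B|\big|\le\big||A+B|-|A-B|\big|.
\]
\end{lemma}

\begin{proof}
Unless $A=B=0$, the left side equals $4|\re(A\bar B)|/(|A+B/\sigma|+|A-B/\sigma|)$. The function $t\mapsto|A+tB|+|A-tB|$ is even and convex, hence non-decreasing for $t\ge0$.
\end{proof}

\begin{definition}
Let $k,h\in L_{2,\loc}$. We say that $h$ is \emph{invisible at $k$} if at least one of the following identities holds on $\R^{2d}$:
\[
\text{(L)}\quad\re(Vk\,\overline{Vh})=0;\qquad\qquad\text{(N)}\quad|V(k+h)|=|Vk|.
\]
\end{definition}

\begin{proposition}\label{p:limit}
Let $k_n\to k$ in $\K$, let $c_n\in\C$, and let $(h_n)$ be bounded in $L_{2,\loc}$. Suppose that for every $\ell$,
\begin{equation}\label{err}
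\big\||V(c_nk_n+h_n)|-|V(c_nk_n)|\big\|_{L_2(\Sigma_\ell)}\longrightarrow0.
\end{equation}
Then a subsequence of $(h_n)$ converges strongly in $L_{2,\loc}$, and its limit is invisible at a non-zero multiple of $k$.
\end{proposition}

\begin{proof}
Pass to a subsequence converging weakly in $L_{2,\loc}$ to some $h$. Then $Vh_n\to Vh$ pointwise, and boundedly on each $\Sigma_\ell$. By Proposition~\ref{p:high} and \eqref{err},
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\|Vh_n\|_{L_2(B_\ell\times\{|\omega|>R\})}=0.
\]
Hence $Vh_n\to Vh$ in $L_2(\Sigma_\ell)$, and \eqref{slab} shows that $h_n\to h$ strongly in $L_{2,\loc}$.

The scalars $c_n$ may be unbounded, so we shrink the sum of the pair $c_nk_n+h_n$, $c_nk_n$. Let
\[
\sigma_n=(1+|c_n|)^{-1}\qquad\text{and}\qquad M_n=\sigma_n(c_nk_n+h_n/2).
\]
Along a further subsequence, $\sigma_n\to\sigma$ and $\sigma_nc_n\to c$, where $\sigma+|c|=1$. Then $M_n\to M=ck+\sigma h/2$ in $L_{2,\loc}$. By Lemma~\ref{l:shrink} and \eqref{err},
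\[
|V(M_n+h_n/2)|-|V(M_n-h_n/2)|\longrightarrow0\quad\text{in }L_2(\Sigma_\ell).
\]
Thus $|V(M+h/2)|=|V(M-h/2)|$, which means that $\re(VM\,\overline{Vh})=0$.

If $c=0$, then $h=0$, which is invisible at $k$. If $\sigma=0$, then (L) holds at $ck$. If both are non-zero, then (N) holds at $(c/\sigma)k$.
\end{proof}

\subsection{Uniqueness}\label{ss:unique}
We now determine the invisible perturbations at the members of $\K$. The first statement is the standard ambiguity function argument; compare \cite{Ba}.

\begin{proposition}\label{p:uniqueL2}
Let $k,h\in L_2(\R^d)$, with $k\ne0$ almost everywhere. If $h$ is invisible at $k$, then $h$ is a scalar multiple of $k$.
\end{proposition}

\begin{proof}
Put $M=k$ in case (L) and $M=k+h/2$ in case (N), so that $\re(VM\,\overline{Vh})=0$. By \eqref{corr}, the integrable function
\[
D_y(t)=M(t+y)\overline{h(t)}+h(t+y)\overline{M(t)}
\]
is annihilated by correlation with $w_y$. For small $y$, the Fourier transform of $w_y$ is a non-zero entire function, so $D_y=0$ almost everywhere.

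In case (L), $b=h/k$ satisfies $b(t+y)=-\overline{b(t)}$. In case (N), $b=1+h/k$ satisfies $b(t+y)\overline{b(t)}=1$. In either case, comparing with $y=0$ gives $b(\cdot+y)=b$ almost everywhere, for all small $y$. Hence $b$ is constant.
\end{proof}

At an exponential this argument is not available. The function $D_y$ is no longer integrable, and the zeros of $\widehat{w_y}$ matter. For (N) we use instead the description of Fourier ambiguities by zero flipping, which goes back to Akutowicz \cite{Ak} and Walther \cite{Wa}.

\begin{proposition}\label{p:uniqueexp}
Let $k(t)=ce^{\zeta\cdot t}$, where $c\ne0$ and $\re\zeta\ne0$. If $h$ has polynomial growth and is invisible at $k$, then $h=0$.
\end{proposition}

\begin{proof}
Multiply $k$ and $h$ by $c^{-1}e^{-i(\im\zeta)\cdot t}$. This only rescales their transforms and translates them in $\omega$. We may thus assume that $c=1$ and $\zeta\in\R^d\setminus\{0\}$.

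\medskip\noindent\textbf{Case (L).}
Let $b_y=e^{\zeta\cdot y}\bar h+h(\cdot+y)$. Then \eqref{corr} reads
\[
\int b_y(x+s)e^{\zeta\cdot s}w_y(s)\,ds=0.
\]
In the sense of tempered distributions, this says that $A(y,\cdot)\,\widehat{b_y}=0$, where
\[
A(y,\xi)=\int e^{(\zeta+2\pi i\xi)\cdot s}\varphi(s)\overline{\varphi(s+y)}\,ds.
\]
The function $A$ is continuous in $y$ and smooth in $\xi$.

Fix $\xi_0\in\R^d$. Then $A(\cdot,\xi_0)$ is the correlation of two non-zero compactly supported functions. Its Fourier transform is a product of non-zero entire functions, so it does not vanish identically. We may therefore choose $y_1,y_2$ with $A(y_j,\xi_0)\ne0$ and $\zeta\cdot y_1\ne\zeta\cdot y_2$. In a neighborhood of $\xi_0$,
\[
e^{\zeta\cdot y_j}\,\widehat{\bar h}+e^{2\pi i\xi\cdot y_j}\,\widehat h=0,\qquad j=1,2.
\]
The determinant of this system is smooth. It never vanishes, since its two terms have different moduli. So $\widehat h=0$ near $\xi_0$. As $\xi_0$ was arbitrary, $h=0$.

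\medskip\noindent\textbf{Case (N).}
Let $g=k+h$ and $\Psi=k^0$, so that $k^x=e^{\zeta\cdot x}\Psi$. Define entire functions of exponential type by
\[
\Phi=\widehat\Psi\qquad\text{and}\qquad\Gamma_x=e^{-\zeta\cdot x}\,\widehat{g^x}=\Phi+e^{-\zeta\cdot x}\,\widehat{h^x}.
\]
By hypothesis, $|\Gamma_x|=|\Phi|$ on $\R^d$. The map $x\mapsto\Gamma_x$ is continuous for locally uniform convergence on $\C^d$. Since $h$ has polynomial growth, $\Gamma_{t\zeta}\to\Phi$ locally uniformly as $t\to+\infty$.

Fix $\xi,\theta\in\R^d$ with $\Phi(\xi)\ne0$. Put $p(\tau)=\Phi(\xi+\tau\theta)$ and $p_x(\tau)=\Gamma_x(\xi+\tau\theta)$. Then
\[
p_x(\tau)\overline{p_x(\bar\tau)}=p(\tau)\overline{p(\bar\tau)}\qquad\text{for all }\tau\in\C,
\]
so the zeros of $p_x$ lie in a discrete set which does not depend on $x$. By the argument principle, the order of $p_x$ at each point of this set is continuous in $x$, hence constant. Taking $x=t\zeta$ with $t\to\infty$, we see that $p_x$ and $p$ have the same zeros, with multiplicity. By Hadamard's factorization theorem, $p_x/p$ is the exponential of an affine function. Moreover, it is unimodular on $\R$.

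It follows that on a ball in $\R^d$ where $\Phi\ne0$, a continuous argument of $\Gamma_x/\Phi$ is affine along every segment, and hence is affine. By analyticity,
\[
\Gamma_x(\omega)=\lambda(x)e^{-2\pi ia(x)\cdot\omega}\Phi(\omega)\qquad\text{with }|\lambda(x)|=1,\ a(x)\in\R^d.
\]
Thus $g^x$ is a non-zero multiple of $\Psi(\cdot-a(x))$. Now $\supp g^x\subseteq S=\supp\Psi$, and $S$ is compact. This forces $a(x)=0$.

We have shown that $g=\lambda(x)k$ almost everywhere on $x+\{\varphi\ne0\}$. For nearby values of $x$ these sets overlap in positive measure, so $\lambda$ is constant. Therefore $h=(\lambda-1)k$. As $k$ does not have polynomial growth, $h=0$.
\end{proof}

\section{Signals at which phase retrieval is stable}\label{s:main}

\begin{theorem}\label{t:main}
Let $d\ge1$, let $\varphi\in L_2(\R^d)$ be non-zero and compactly supported, and let $f\in\E$. Then there is a constant $C=C(\varphi,f)$ such that for all $g\in L_2(\R^d)$,
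\[
\inf_{|\lambda|=1}\|f-\lambda g\|\le C\big\||V_\varphi f|-|V_\varphi g|\big\|.
\]
\end{theorem}

\begin{proof}
We may assume that $\|f\|=1$. Suppose that the conclusion fails. After multiplying by unimodular scalars, we find $g_n\in L_2(\R^d)$ with $\langle g_n,f\rangle\ge0$ such that
\[
h_n=g_n-f,\qquad t_n=\|h_n\|,\qquad\Delta_n=\big||Vg_n|-|Vf|\big|
\]
satisfy $\|\Delta_n\|<t_n/n$. Since $V$ is an isometry, $|\|g_n\|-1|\le t_n/n$. In particular $t_n\le2+t_n/n$, so $(t_n)$ is bounded. Passing to a subsequence, we assume that $t_n\to t$.

\medskip
We first show that the normalized differences leave every bounded set. Apply Proposition~\ref{p:limit} to $h_n/t_n$, with $k_n=f/m(0)$ and $c_n=m(0)/t_n$. Along a subsequence, $h_n/t_n$ converges in $L_{2,\loc}$, and hence weakly in $L_2$. By Proposition~\ref{p:uniqueL2} the limit is $\beta f$ for some scalar $\beta$. Now $\langle h_n,f\rangle$ is real, and
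\[
2\langle h_n,f\rangle+t_n^2=\|g_n\|^2-1=o(t_n).
\]
Dividing by $t_n$ gives $\beta=-t/2$. Hence $g_n\to(1-t^2/2)f$, both in $L_{2,\loc}$ and weakly in $L_2$. As $\|\Delta_n\|\to0$, we have $|1-t^2/2|=1$. As $\langle g_n,f\rangle\ge0$, we have $1-t^2/2\ge0$. Thus $t=\beta=0$, and
\begin{equation}\label{escape}
h_n/t_n\longrightarrow0\quad\text{in }L_{2,\loc}.
\end{equation}

Next, we choose a place at which to follow $h_n$. Define
\[
\eta_n(x)=\int\Delta_n(x,\omega)^2\,d\omega,\qquad\nu_n(a)=\int_{B(a,1)}|h_n|^2,
\]
and
\[
Q_n(a)=\int\frac{|h_n(x)|^2+n^2\eta_n(x)}{(1+|x-a|)^{d+1}}\,dx.
\]
Then $\int\nu_n=|B_1|t_n^2$ and $\int Q_n\le C_dt_n^2$. For a suitable $C_1=C_1(d)$, the set where $Q_n\le C_1\nu_n$ therefore carries at least half of $\int\nu_n$. By \eqref{escape}, the integral of $\nu_n$ over any bounded set is $o(t_n^2)$. So there are points $a_n$ with
\begin{equation}\label{place}
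|a_n|\to\infty,\qquad\nu_n(a_n)>0,\qquad Q_n(a_n)\le C_1\nu_n(a_n).
\end{equation}

Finally, we translate by $a_n$ and normalize. Let
\[
\widetilde h_n=\frac{h_n(a_n+\cdot)}{\nu_n(a_n)^{1/2}},\qquad k_n=f_{a_n},\qquad c_n=\frac{m(a_n)}{\nu_n(a_n)^{1/2}}.
\]
Then $\|\widetilde h_n\|_{L_2(B_1)}=1$. Moreover, \eqref{place} gives
\[
\int\frac{|\widetilde h_n(x)|^2}{(1+|x|)^{d+1}}\,dx\le C_1
\]
and, for every $\ell$,
\[
\big\||V(c_nk_n+\widetilde h_n)|-|V(c_nk_n)|\big\|_{L_2(\Sigma_\ell)}^2\le\frac{C_1(1+\ell)^{d+1}}{n^2}.
\]
Along a subsequence $k_n\to k$ in $\K$. By Definition~\ref{d:E}(2), $k=ce^{\zeta\cdot z}$ with $c\ne0$ and $\re\zeta\ne0$. By Proposition~\ref{p:limit}, a further subsequence of $(\widetilde h_n)$ converges strongly in $L_{2,\loc}$ to a function $h$ which is invisible at a non-zero multiple of $k$. This function has polynomial growth and satisfies $\|h\|_{L_2(B_1)}=1$, contradicting Proposition~\ref{p:uniqueexp}.
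\end{proof}

\section{Examples}\label{s:ex}

In this section $\gamma(t)=e^{-\pi t\cdot t}$.

\subsection{A dense set of stable signals}

\begin{proposition}\label{p:dense}
For every polynomial $p$ and every $\vp\ne0$, the function
\[
f=p\gamma+\vp\,\big(e^{-|\cdot|}*\gamma\big)
\]
belongs to $\E$. In particular, $\E$ is dense in $L_2(\R^d)$.
\end{proposition}

\begin{proof}
Take $m(a)=e^{-|a|}$. Then
\[
f_a(z)=e^{|a|}p(a+z)\gamma(a+z)+\vp\int e^{|a|-|a+s|}\gamma(z-s)\,ds.
\]
We have $|\gamma(a+z)|\le e^{-\pi|a|^2/2+\pi|z|^2}$. So the first term obeys the bound in Definition~\ref{d:E}(1), and tends to zero as $|a|\to\infty$. The second term obeys this bound because $e^{|a|-|a+s|}\le e^{|s|}$.

If $|a|\to\infty$ and $a/|a|\to\theta$, then $|a|-|a+s|\to-\theta\cdot s$. By dominated convergence, the second term tends to $\vp e^{1/(4\pi)}e^{-\theta\cdot z}$. This proves (2). Density follows from the density of the functions $p\gamma$.
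\end{proof}

\begin{corollary}
There is a dense set of $f\in L_2(\R^d)$ at which $V_\varphi$ does stable phase retrieval for every non-zero compactly supported window $\varphi$. The same is true for band-limited windows.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t:main} and Proposition~\ref{p:dense}. The second claim follows from the identity $|V_\varphi f(x,\omega)|=|V_{\widehat\varphi}\widehat f(\omega,-x)|$.
\end{proof}

\subsection{Stability without a Poincar\'e inequality}
The next observation shows that Theorem~\ref{t:main} cannot be deduced from a bound in terms of the Poincar\'e or Cheeger constant of the spectrogram.

\begin{proposition}\label{p:poincare}
Let $\varphi,f\in L_2(\R^d)$ be non-zero, with $\varphi$ compactly supported. Then the measure $|V_\varphi f|^2\,dx\,d\omega$ does not satisfy a Poincar\'e inequality, and its Cheeger constant is zero.
\end{proposition}

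\begin{proof}
For a finite measure, a Poincar\'e inequality implies that Lipschitz functions have a finite exponential moment \cite{GM}. We would then have $\int e^{c|\omega|}|\widehat{f^x}(\omega)|^2d\omega<\infty$ for some $c>0$ and almost every $x$. So $f^x$ would be real analytic and compactly supported, hence zero. This contradicts $f\ne0$. The last claim follows from Cheeger's inequality.
\end{proof}

\subsection{Instability at the Gaussian}
One might expect the Gaussian to be at least as stable as the members of $\E$. For most windows the opposite is true.

\begin{proposition}\label{p:gauss}
Let $d=1$. For a residual set of windows $\varphi\in L_2[-1,1]$, the transform $V_\varphi$ fails to do stable phase retrieval at $\gamma$.
\end{proposition}

\begin{proof}
Let $\Phi_\varphi$ be the Fourier transform of $\gamma\bar\varphi$. Direct computation gives, for $K,y,\omega\in\R$,
\begin{equation}\label{gauss}
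\begin{split}
V_\varphi\gamma(K+y,\omega)&=e^{-2\pi i(K+y)\omega}\,\gamma(K+y)\,\Phi_\varphi(\omega-iy-iK),\\
V_\varphi[\gamma(\cdot-K)](K+y,\omega)&=e^{-2\pi i(K+y)\omega}\,\gamma(y)\,\Phi_\varphi(\omega-iy).
\end{split}
\end{equation}
In particular, $V_\varphi\gamma\ne0$ almost everywhere when $\varphi\ne0$. Put $u_\varphi=\sgn V_\varphi\gamma$.

Suppose that \eqref{spr} holds at $\gamma$. Take $g=\gamma+\vp h$ with $h\perp\gamma$, and let $\vp\to0$. By dominated convergence, $\|h\|\le C\|\re(\bar u_\varphi V_\varphi h)\|$. Hence stability fails for every $\varphi\in\bigcap_nU_n$, where
\[
U_n=\big\{\varphi\ne0:\ \|\re(\bar u_\varphi V_\varphi h)\|<\|h\|/n\ \text{ for some }h\perp\gamma\big\}.
\]
Each $U_n$ is open, again by dominated convergence. We show that it is dense.

Let $\varphi_0\ne0$ be supported in $[-1+\eta,1]$ for some $\eta\in(0,1)$; such windows are dense. Let $I=[-1,-1+\eta/2]$. The functions $\widehat\psi$, $\psi\in L_2(I)$, are dense in the space of entire functions. Indeed, if a compactly supported measure $\mu$ on $\C$ annihilates them, then $\int e^{-2\pi isz}d\mu(z)$ vanishes for $s\in I$. It therefore vanishes for all $s$, so $\mu$ annihilates the polynomials. Approximating $\Phi_{\varphi_0}$, we can thus choose $\psi\ne0$ in $L_2(I)$ with
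\begin{equation}\label{match}
\iint\gamma(y)^2\Big|\im\Big(\Phi_{\varphi_0}(\omega-iy)\,\overline{\sgn\widehat\psi(\omega-iy)}\Big)\Big|^2dy\,d\omega<\frac{\|\gamma\|^2}{4n^2}.
\end{equation}

Define $\varphi_K$ by
\[
\gamma(s)\overline{\varphi_K(s)}=\gamma(s)\overline{\varphi_0(s)}+e^{2\pi K(s+1-3\eta/4)}\psi(s).
\]
As $K\to\infty$, we have $\varphi_K\to\varphi_0$ in $L_2$. Also, since $\Phi_{\varphi_0}(z-iK)=O(e^{2\pi K(1-\eta)})$ for fixed $z$,
\[
e^{-2\pi K(1-3\eta/4)}\,\Phi_{\varphi_K}(z-iK)\longrightarrow\widehat\psi(z)\qquad\text{for all }z\in\C.
\]
Let $h_K=i\gamma(\cdot-K)$. By \eqref{gauss}, the quantity $\|\re(\bar u_{\varphi_K}V_{\varph i_K}h_K)\|^2$ converges to the left side of \eqref{match}. Since $\langle h_K,\gamma\rangle\to0$, the projection of $h_K$ onto $\gamma^\perp$ shows that $\varphi_K\in U_n$ for large $K$.
\end{proof}

\section{Open problems}\label{s:open}

We close with three questions which our method does not answer.

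\begin{question}
(Arbitrary windows): Suppose that $\varphi\in L_2(\R^d)$ and that $V_\varphi\varphi\ne0$ almost everywhere. Does $V_\varphi$ do stable phase retrieval on a dense set? The answer is yes for Hermite windows by \cite{BDPRT}. For compactly supported and band-limited windows, Theorem~\ref{t:main} gives the conclusion without any assumption on $V_\varphi\varphi$.
\end{question}

\begin{question}
(Effective constants): For the rectangular or the Hann window, how large is the constant in Theorem~\ref{t:main} at the signals of Proposition~\ref{p:dense}, in terms of $p$ and $\vp$?
\end{question}

\begin{question}
(Discrete scans): In practice the window is placed only at the points of a lattice. The proof of Proposition~\ref{p:high} uses shifts of length about $1/|\omega|$, so it does not apply to such data. Is there a signal at which \eqref{spr} survives when $x$ is restricted to a fine lattice?
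\end{question}

\begin{thebibliography}{99}

\bibitem{Ak} E.~J. Akutowicz, \emph{On the determination of the phase of a Fourier integral, I}, Trans. Amer. Math. Soc. 83 (1956).

\bibitem{ADGY} R. Alaifari, I. Daubechies, P. Grohs and R. Yin, \emph{Stable phase retrieval in infinite dimensions}, Found. Comput. Math. 19 (2019).

\bibitem{AG} R. Alaifari and P. Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. 49 (2017).

\bibitem{APTW} R. Alaifari, B. Pineau, M.~A. Taylor and M. Wellershoff, \emph{Cheeger's constant for the Gabor transform and ripples}, arXiv:2512.18058.

\bibitem{AAFG} W. Alharbi, S. Alshabhi, D. Freeman and D. Ghoreishi, \emph{Locality and stability for phase retrieval}, Sampl. Theory Signal Process. Data Anal. 22 (2024).

\bibitem{Ba} D. Bartusel, \emph{Injectivity conditions for STFT phase retrieval on $\mathbb Z$, $\mathbb Z_d$ and $\R^d$}, J. Fourier Anal. Appl. 29 (2023).

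\bibitem{BDPRT} S. Bertolini, J. de Dios Pont, B. Pineau, J.~P.~G. Ramos and M.~A. Taylor, \emph{$L^2$-stability for STFT phase retrieval}, arXiv:2605.20527.

\bibitem{BR} C. Bortolotto and J.~P.~G. Ramos, \emph{A complex-analytic proof of square-restricted stable phase retrieval in Fock space}, arXiv:2608.26365.

\bibitem{CCD} J. Cahill, P.~G. Casazza and I. Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B 3 (2016).

\bibitem{FOPT} D. Freeman, T. Oikhberg, B. Pineau and M.~A. Taylor, \emph{Stable phase retrieval in function spaces}, Math. Ann. 390 (2024).

\bibitem{FG} H. F\"uhr and M. Getter, \emph{Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces}, arXiv:2512.24169.

\bibitem{GR1} P. Grohs and M. Rathmair, \emph{Stable Gabor phase retrieval and spectral clustering}, Comm. Pure Appl. Math. 72 (2019).

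\bibitem{GR2} P. Grohs and M. Rathmair, \emph{Stable Gabor phase retrieval for multivariate functions}, J. Eur. Math. Soc. 24 (2022).

\bibitem{GM} M. Gromov and V.~D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983).

\bibitem{IMP} M.~A. Iwen, S. Merhi and M. Perlmutter, \emph{Lower Lipschitz bounds for phase retrieval from locally supported measurements}, arXiv:1806.08262.

\bibitem{Le} B.~Ya. Levin, \emph{Lectures on entire functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{NPS} F. Nazarov, L. Polterovich and M. Sodin, \emph{Sign and area in nodal geometry of Laplace eigenfunctions}, Amer. J. Math. 127 (2005).

\bibitem{Ra} M. Rathmair, \emph{Stable STFT phase retrieval and Poincar\'e inequalities}, arXiv:2407.00398.

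\bibitem{Wa} A. Walther, \emph{The question of phase retrieval in optics}, Optica Acta 10 (1963).

\end{thebibliography}

\end{document}
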